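# Turán's inequality from the weight function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Turán's inequality for every bounded even weight $w$ on $(-1,1)$ such that $(1-x)w'(x)/w(x)$ is convex. For nonsymmetric weights with this property, we reduce the inequality to tests at the single point $x=-1$. We then extend Gasper's theorem on Jacobi polynomials to an infinite-dimensional family of weights, with the exact parameter range. The main tool is a new correlation inequality for unitarily invariant random matrices.

## 1. Introduction

A *weight* is a positive, integrable $C^1$ function $w$ on $(-1,1)$. Let $R_n$ be its orthogonal polynomials, normalized by $R_n(1)=1$, and put
$$\Delta_n=R_n^2-R_{n-1}R_{n+1}.$$
We say that *Turán's inequality holds* if $\Delta_n(x)>0$ for all $n\ge1$ and $-1<x<1$.

### Previous results

Turán proved the inequality for the Legendre weight. Answering a question of Karlin and Szegő [KS], Gasper [G2] showed that it holds for $(1-x)^\alpha(1+x)^\beta$ exactly when $\beta\ge\alpha$. His proof uses the classical differential equation, as does the recent approach to the classical families in [KR].

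Szwarc [S1] gave general criteria in terms of the recurrence coefficients. For example, if
$$xR_n=(1-b_n)R_{n+1}+b_nR_{n-1},\qquad b_0=0, \tag{1}$$
it suffices that $b_n$ be nondecreasing and at most $1/2$. Further criteria are due to Berg and Szwarc [BS], Krasikov [Kr], Szwarc [S2] and, most recently, Kahler [Ka], who also recalls Nevai's call for general criteria.

These criteria require inequalities between the recurrence coefficients at every index. Given only the weight, such information is rarely available. To my knowledge, no general criterion in terms of the weight was known.

### New results

Our hypothesis is
$$(1-x)\,\frac{w'(x)}{w(x)}\quad\text{is convex on }(-1,1). \tag{H}$$
For $w=e^{-V}$ with $V\in C^3$, it reads $(1-x)V'''\le 2V''$.

**Theorem 1.** *Let $w$ be a bounded weight satisfying* (H).

*(a) If $w$ is even, Turán's inequality holds.*

*(b) In general, Turán's inequality holds for all the weights $(1-x^2)^mw$, $m=0,1,2,\dots$, if and only if each of them satisfies $\Delta_n(-1)\ge0$ for all $n\ge1$.*

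Condition (H) is preserved by products and positive powers, and it does not require analyticity. Part (a) applies, for instance, to all products of the following weights:

- $(1-t^2x^2)^\lambda$, with $|t|\le1$ and $\lambda\ge0$;
- $e^{-a\cosh x}$, with $a\ge0$;
- $e^{-ax^2-bx^4}$, with $0\le3b\le4a$;
- $e^{-ax^2-b|x|^3}$, with $0\le3b\le2a$.

Log-concavity alone does not suffice (§6).

For the nonsymmetric application, let $\mathcal H$ be the set of functions
$$h(x)=e^{cx}\prod_{j=1}^N(1+t_jx)^{\lambda_j},\qquad N\ge0,\quad c\ge 0,\quad \lambda_j\ge0,\quad 0<t_j<1 .$$

**Theorem 2.** *Let $\alpha>-1$, $\beta\ge0$ and $h\in\mathcal H$. Turán's inequality holds for $(1-x)^\alpha(1+x)^\beta h(x)$ if and only if $\beta\ge\alpha$. If instead $-1<\beta<0$, then for every $\alpha>-1$ it fails for some $h=e^{cx}$ with $c>0$.*

Since $-\Delta_n'(1)$ is the second difference of the sequence $R_n'(1)$, Turán's inequality forces that sequence to be convex. The next theorem shows that (H) is the exact condition for this convexity to hold stably.

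**Theorem 3.** *A bounded weight $w$ satisfies* (H) *if and only if the sequence $R_n'(1)$ is convex for each of the weights $(1-x)^ae^{cx}w(x)$, $a\ge0$, $c\in\mathbb R$.*

Finally, we replace Szwarc's monotonicity criterion by a characterization.

**Theorem 4.** *Let $R_n$ satisfy* (1), *with $R_0=1$ and $0<b_n\le1/2$ for $n\ge1$. Turán's inequality holds if and only if the sequence $R_n'(1)$ is convex. Equivalently, the sequence defined by $e_0=1$ and $(1-b_n)e_n=1+b_ne_{n-1}$ is nondecreasing.*

### Notation

**From now on, polynomials and weights are regarded as functions of $y=(1-x)/2\in[0,1]$.** Thus $R_n(0)=1$, and (H) says that $-yw'(y)/w(y)$ is convex.

The recurrence takes the form
$$yR_n=A_n(R_n-R_{n+1})-C_n(R_{n-1}-R_n), \tag{2}$$
with $C_0=0$ and all other coefficients positive. Put
$$d_n=R_n'(0)-R_{n+1}'(0),\qquad c_n=C_nd_{n-1},\qquad c_0=0.$$
Differentiating (2) at $0$ gives $A_nd_n=1+c_n$, so $d_n>0$. The convexity in Theorems 3 and 4 means that $d_n$ is nondecreasing.

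Let $Q_n$ be the orthogonal polynomials for $yw$, normalized by $Q_n(0)=1$. Christoffel's formula and (2) give
$$R_n-R_{n+1}=d_n\,yQ_n,\qquad R_n=(1+c_n)Q_n-c_nQ_{n-1}. \tag{3}$$
The difference $R_n-Q_n$ is $y$ times a polynomial of degree less than $n$. Hence $\int Q_n^2w=\int Q_nR_nw=d_n\int Q_n^2\,yw$, that is,
$$d_n=\frac{\int y^{-1}Q_n^2\;yw\,dy}{\int Q_n^2\;yw\,dy}. \tag{4}$$

## 2. A correlation inequality

**Proposition 5.** *Let $W$ be a positive $C^1$ function on $(0,1)$. Suppose that $U=-yW'/W$ is convex and $U(0+)<0$. Let $q_n$ be the orthonormal polynomials for $W$. Then, for every convex, nondecreasing, Lipschitz function $f$ on $(0,\infty)$, the sequence*
$$\int f(1/y)\,q_n(y)^2\,W(y)\,dy$$
*is nondecreasing in $n$.*

The integrals converge because $W$ is bounded near $1$ and is $O(y^\epsilon)$ near $0$ for some $\epsilon>0$.

The proposition determines the sign of a third cumulant in a matrix model. In this respect it is an analogue of the Griffiths–Hurst–Sherman inequality for ferromagnets; compare [EMN].

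*Proof.* **Step 1: from the degree to a continuous parameter.** Let $W_s=e^{-sy}W$, with orthonormal polynomials $q_k(\cdot\,;s)$, and set
$$M_n(s)=\int f(1/y)\sum_{k<n}q_k(y;s)^2\,W_s(y)\,dy.$$
Let $D_n$ be the $n\times n$ Hankel determinant of the moments of $(1+\epsilon f(1/y))W_s$, with $D_0=1$. Jacobi's determinant identity gives the Toda equation
$$\partial_s^2\log D_n=D_{n+1}D_{n-1}/D_n^2.$$
At $\epsilon=0$ we have $\partial_\epsilon\log D_n=M_n$. Differentiating the Toda equation there yields
$$M_n''=\frac{D_{n+1}D_{n-1}}{D_n^2}\int f(1/y)\,(q_n^2-q_{n-1}^2)\,W_s\,dy. \tag{5}$$
This identity uses only integrability. It therefore suffices to prove that $M_n$ is convex near $s=0$.

**Step 2: regularization.** We may replace $W$ by a weight on $(0,\infty)$ whose function $U$ has the following properties:

- it is smooth and convex;
- it is affine near $0$, with $U(0)<0$;
- it is affine near $\infty$, with slope at least $2$.

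To see this, enumerate supporting lines of $U$ at the rational points of $(0,1)$, together with the lines $\inf U+k(y-1)$ for $k=2,3,\dots$. Begin the list with the line for $k=2$. Let $U_j$ be the maximum of the first $j$ lines. Then $U_j\uparrow U$ on $(0,1)$ and $U_j\uparrow\infty$ on $(1,\infty)$. The weights
$$W_j(y)=W(\tfrac12)\exp\Big(-\int_{1/2}^yU_j(t)\,\frac{dt}t\Big)$$
converge almost everywhere to $W\mathbf 1_{(0,1)}$. They are dominated by $W$ on $(0,\frac12]$, and by the first of them on $[\frac12,\infty)$. So all the relevant moments converge. Finally, round off the finitely many corners of $U_j$. This changes $W_j$ by a factor uniformly close to $1$.

For such a regularized $U$, and a fixed $n\ge1$, put
$$g(\eta)=\eta\,U(1/\eta)-n\eta,\qquad g_s=g+s\qquad(|s|<1).$$
The function $g$ is convex, since $g''(\eta)=\eta^{-3}U''(1/\eta)$. It is affine near $0$ and near $\infty$, and $g(0)\ge2$. Extend it affinely to $\eta\le0$, and let $\kappa>0$ be a Lipschitz constant for it.

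**Step 3: a diffusion.** Let $\mathcal P$ be the cone of positive definite Hermitian $n\times n$ matrices. Let $Y\in\mathcal P$ have density proportional to $\det W_s(Y)$. Its eigenvalues form the orthogonal polynomial ensemble, with one-point function $\sum_{k<n}q_k^2W_s$. The law $\mu_s$ of $H=Y^{-1}$ has density
$$\varrho_s(H)\propto(\det H)^{-2n}\det W_s(H^{-1}).$$
Consequently
$$M_n(s)=\int F\,d\mu_s,\qquad F(H)=\operatorname{tr}f(H).$$

For Hermitian $E$, let $X_E$ be the vector field $H\mapsto EH+HE$. Its divergence is $2n\operatorname{tr}E$, and $X_E\operatorname{tr}\psi(H)=2\operatorname{tr}(EH\psi'(H))$. Hence
$$\varrho_s^{-1}\operatorname{div}(\varrho_sX_E)=2\operatorname{tr}\big(E\,[U(H^{-1})+sH^{-1}-nI]\big).$$
Summing over an orthonormal basis of Hermitian matrices $E$, we obtain
$$\mathcal L_s\Phi:=\frac1{4\varrho_s}\sum_E\operatorname{div}\big(\varrho_s\,(X_E\Phi)\,X_E\big)
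=\frac14\sum_EX_E^2\Phi+\langle g_s(H),\nabla\Phi\rangle .$$
The first expression shows that $\mathcal L_s$ is symmetric with respect to $\mu_s$. It is elliptic on $\mathcal P$, because $E\mapsto EH+HE$ is invertible there.

To construct its diffusion, take independent real Brownian motions $B^E$ and solve the linear Stratonovich equation
$$dG=2^{-1/2}\sum_E EG\circ dB^E,\qquad G_0=I.$$
The law of $G_t$ is invariant under unitary conjugation. On bounded time intervals, the suprema of $\|G_t\|$ and $\|G_t^{-1}\|$ have all moments. The diffusion with generator $\mathcal L_s$, started at $H$, is $H_t=G_tK_tG_t^*$, where
$$\dot K_t=G_t^{-1}\,g_s(G_tK_tG_t^*)\,(G_t^*)^{-1},\qquad K_0=H. \tag{6}$$
For each sample path, the right side of (6) is continuous in $t$ and globally Lipschitz in $K$ on bounded time intervals. Hence Euler's scheme for (6), with step $\delta=t/N$, converges pathwise. In terms of $H$ the scheme is
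$$H^{(k+1)}=\Gamma_k\,\phi_s(H^{(k)})\,\Gamma_k^*,\qquad \phi_s(\eta)=\eta+\delta g_s(\eta), \tag{7}$$
where the matrices $\Gamma_k=G_{(k+1)\delta}G_{k\delta}^{-1}$ are independent copies of $G_\delta$.

Assume $\kappa\delta<1$. For $\eta>0$,
$$(1-\kappa\delta)\eta\le\phi_s(\eta)\le(1+\kappa\delta)\eta+\delta(g(0)+1).$$
The lower bound keeps the scheme in $\mathcal P$ and gives $K_t\ge e^{-\kappa t}H$. Thus the diffusion never leaves $\mathcal P$. The upper bound gives, uniformly in $N$,
$$\|H^{(N)}\|\le \text{const}\cdot\|G_t\|^2\Big(1+\sup_{u\le t}\|G_u^{-1}\|^2\Big).$$
By dominated convergence,
$$\mathbb EF(H^{(N)})\to P^s_tF(H):=\mathbb EF(H_t).$$

**Step 4: the scheme preserves convexity.** Let $\mathcal K$ be the cone of functions $\Phi(H,s)$ on $\mathcal P\times(-1,1)$ that are jointly convex, unitarily invariant, nondecreasing in $H$ for the matrix order, and of at most linear growth.

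A unitarily invariant function is jointly convex and nondecreasing if and only if its restriction to diagonal matrices is. This is Davis's theorem [Da], with a parameter. Indeed, by Ky Fan's inequalities, the ordered spectrum of a convex combination is majorized by the same combination of the ordered spectra, and symmetric convex functions respect majorization. Monotonicity follows from Weyl's inequalities. In particular, $F\in\mathcal K$.

Let $\Phi\in\mathcal K$. Then $\Psi(H,s)=\mathbb E\,\Phi(G_\delta HG_\delta^*,s)$ lies in $\mathcal K$, because $H\mapsto GHG^*$ is linear and order preserving and the law of $G_\delta$ is conjugation invariant.

Next, $\phi_s(\eta)$ is jointly convex in $(\eta,s)$ and increasing in $\eta$. So $\Psi(\phi_s(H),s)$ is jointly convex and nondecreasing on diagonal matrices, and therefore lies in $\mathcal K$.

Thus each step of (7) preserves $\mathcal K$. Passing to the limit, $s\mapsto P_t^sF(H)$ is convex for all $t$ and $H$.

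We now use a standard ergodic theorem (see [BGL, Ch. 3]). If a smooth elliptic diffusion on a connected manifold is nonexplosive and symmetric with respect to a probability measure $\mu$, then $P_tF\to\int F\,d\mu$ in $L^1(\mu)$ for every $F\in L^1(\mu)$.

The measures $\mu_s$ are mutually equivalent. Given three values of $s$, we can therefore find one $H$ and a sequence $t_j\to\infty$ such that $P_{t_j}^sF(H)\to M_n(s)$ for all three values. Hence $M_n$ is convex. ∎

**Corollary 6.**

*(a) If $w$ satisfies* (H) *and $\lim_{y\to0}(-yw'/w)<1$, then $d_n$ is nondecreasing.*

*(b) If $w$ is bounded and satisfies* (H), *then the limit in (a) is at most $0$, and $\int R_n^2w$ is nonincreasing.*

*Proof.* For (a), take $W=yw$ and $f(\eta)=\eta$, and use (4).

For (b), a positive limit would make $w$ unbounded. Apply the proposition to $W=y^\epsilon w$ and $f(\eta)=(\eta-M)_+$. If $q_n(0)^2<q_{n-1}(0)^2$, then $\int f(1/y)(q_n^2-q_{n-1}^2)W<0$ for large $M$, a contradiction. Now let $\epsilon\to0$. For the weight $w$ itself, $q_n(0)^{-2}=\int R_n^2w$. ∎

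**Proof of Theorem 3.** Multiplying $w$ by $y^ae^{-sy}$ adds an affine function to $U=-yw'/w$. So (H) implies the stated convexity, by Corollary 6.

Conversely, suppose $d_1\ge d_0$ for all these weights. By (4) and (5), the function
$$m_a(s)=\frac{\int y^{a-1}e^{-sy}w\,dy}{\int y^{a}e^{-sy}w\,dy}$$
is convex for every $a\ge1$.

Fix $\eta>1$ and put $s=a\eta$. As $a\to\infty$, both integrals concentrate at $y=1/\eta$, with exponentially small relative tails. Let $\chi\in C_c^\infty(0,1)$ equal $1$ near that point. Integration by parts gives
$$\int(a/y-s)\,y^ae^{-sy}\chi w\,dy=-\int y^ae^{-sy}(\chi w)'\,dy.$$
Therefore $a\,m_a(a\eta)-a\eta\to\eta\,U(1/\eta)$. The limit is convex in $\eta$, and this is equivalent to the convexity of $U$. ∎

## 3. From the endpoints to the whole interval

In this section $w$ is any weight. Put
$$T_n=-R_{n+1}(1)/R_n(1)>0.$$
Then $\Delta_n(1)\ge0$ is equivalent to $T_n\le T_{n-1}$. Evaluating (2) at $y=1$ gives
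$$A_n(1+T_n)+C_n(1+T_{n-1}^{-1})=1\qquad(n\ge1). \tag{8}$$

Let $S_k$ be the orthogonal polynomials for $y(1-y)w$, with $S_k(0)=1$ and $S_{-1}=0$. Let $\Delta_k^*$ be their Turán determinants.

The next identity extends one of Berg and Szwarc [BS, Theorem 2.3] to nonsymmetric weights. Kahler [Ka] iterated the symmetric identity over the weights $(1-x^2)^mw$, and we shall iterate in the same way.

**Lemma 7.** *For $n\ge1$,*
$$\frac{\Delta_n}{y}=-\varepsilon_nQ_nQ_{n-1}+(1-y)\Big[(d_n-d_{n-1}+\varepsilon_n)S_{n-1}^2+\tau_n\Delta^*_{n-1}\Big], \tag{9}$$
*where $\varepsilon_n=-\Delta_n(1)/(Q_n(1)Q_{n-1}(1))$, $\tau_1=0$, and $\tau_n>0$ for $n\ge2$.*

*Proof.* Write $a=Q_n$ and $b=Q_{n-1}$. By (3),
$$\Delta_n/y=\big((1+c_n)a-c_nb\big)(d_na-d_{n-1}b)+d_nd_{n-1}\,y\,ab. \tag{10}$$
Christoffel's formula and orthogonality give
$$(1-y)S_k=\theta_kQ_{k+1}+(1-\theta_k)Q_k,\qquad Q_k=\nu_kS_k+(1-\nu_k)S_{k-1},$$
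with $\nu_0=1$. We have $0<\theta_k<1$, because the numbers $Q_k(1)$ alternate in sign.

The recurrence for $Q_k$ can be computed either from these two relations or from (3). Comparing the outer coefficients gives
$$\nu_k\theta_k=\frac{1+c_{k+1}}{d_k}\quad(k\ge0),\qquad (1-\nu_k)(1-\theta_{k-1})=\frac{c_k}{d_k}\quad(k\ge1). \tag{11}$$
In particular, $0<\nu_k<1$ for $k\ge1$. From
$$\nu_n(1-\nu_{n-1})S_nS_{n-2}=\big(a-(1-\nu_n)S_{n-1}\big)\big(b-\nu_{n-1}S_{n-1}\big)$$
we obtain
$$\begin{aligned}&(1-y)\big[\nu_{n-1}(1-\nu_n)S_{n-1}^2-\nu_n(1-\nu_{n-1})S_nS_{n-2}\big]\\
&\qquad=\big(\theta_{n-1}a+(1-\theta_{n-1})b\big)\big(\nu_{n-1}a+(1-\nu_n)b\big)-(1-y)ab.\end{aligned}$$
Multiply this by $d_nd_{n-1}$. By (11), the coefficients of $a^2$, $b^2$ and $y\,ab$ then agree with those in (10). So the two expressions differ by a constant multiple of $ab$.

This proves an identity of the form (9), with $\tau_n=d_nd_{n-1}\nu_n(1-\nu_{n-1})$. The other two constants are found by setting $y=1$ and $y=0$. ∎

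**Proposition 8.** *Suppose that each of the weights $y^m(1-y)^mw$, $m=0,1,\dots$, satisfies, for all $n\ge1$,*
$$\text{(i) } d_{n-1}\le d_n,\qquad\text{(ii) } 1\le T_n\le T_{n-1},\qquad\text{(iii) } A_n(1+T_n)\ge\tfrac12 .$$
*Then Turán's inequality holds for all of them.*

*Proof.* We use induction on $n$, simultaneously for all $m$. Fix one of the weights, keep the notation $a=Q_n$, $b=Q_{n-1}$, and put
$$D=d_n-d_{n-1}\ge0,\qquad \ell=\frac{d_n}{1+T_n},\qquad \ell'=\frac{d_{n-1}}{1+T_{n-1}^{-1}}.$$
By (3), $a(1)=R_n(1)/\ell$ and $b(1)=-R_n(1)/\ell'$. Hence
$$L:=(1-y)S_{n-1}=\frac{\ell a+\ell'b}{\ell+\ell'},\qquad \varepsilon_n=\ell\ell'\Big(1-\frac{T_n}{T_{n-1}}\Big)\in[0,\ell\ell'].$$

By (ii), $\ell\le d_n/2$ and $\ell'\ge d_{n-1}/2$. The two terms in (8) are $(1+c_n)/\ell$ and $c_n/\ell'$. So (iii) gives $\ell\le2+2c_n$ and $\ell'\ge2c_n$. Thus
$$\ell-\ell'\le\min(D/2,\,2). \tag{12}$$

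Write (9) as
$$\frac{\Delta_n}y=J+(D+\varepsilon_n)\,y(1-y)S_{n-1}^2+\tau_n(1-y)\Delta_{n-1}^*,\qquad J=(D+\varepsilon_n)L^2-\varepsilon_nab.$$
The sum of the last two terms is positive on $(0,1)$. For $n\ge2$ this follows from the induction hypothesis. For $n=1$ we have $D+\varepsilon_1>0$, since otherwise $\Delta_1\equiv0$, whereas $\Delta_1>0$ at the zero of $R_1$.

Suppose that $\Delta_n(y)\le0$ at some $y\in(0,1)$. We obtain a contradiction by showing that $J\ge0$ there.

This is clear if $ab\le0$. Let $ab>0$. Then $a/b<1$, since otherwise (10) would be positive.

If $\ell\le\ell'$, then $L/b\ge(1+a/b)/2$. Hence $L^2\ge ab$ and $J\ge0$.

If $\ell>\ell'$, we use $L^2\ge4\ell\ell'ab/(\ell+\ell')^2$ to get
$$J\ge\frac{ab}{(\ell+\ell')^2}\Big[4\ell\ell'D-\varepsilon_n(\ell-\ell')^2\Big].$$
This is nonnegative, because $\varepsilon_n\le\ell\ell'$ and, by (12), $(\ell-\ell')^2\le D$. ∎

**Lemma 9.** *If $T_n$ is nonincreasing, then $T_n\ge1$ for all $n$.*

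*Proof.* Let $q_n$ be the orthonormal polynomials. If some $T_N<1$, then $q_n(1)/q_n(0)=R_n(1)$ decays geometrically. Since $w>0$, the Erdős–Turán criterion gives $\limsup|q_n(0)|^{1/n}\le1$ (see [ST, Chs. 3–4]). Hence $\sum q_n(1)^2<\infty$. For a compactly supported measure this forces an atom at $1$, which is impossible. ∎

## 4. Proof of Theorem 1

Necessity in (b) follows by continuity.

For sufficiency, note that multiplication by $y$ or by $1-y$ preserves boundedness and (H). So it is enough to check (i)–(iii) for $w$ itself. Corollary 6 gives (i). The hypothesis and Lemma 9 give (ii).

For (iii), the normalized orthogonal polynomials for $(1-y)w$ are
$$\widetilde R_n=\frac{R_{n+1}+T_nR_n}{(1+T_n)(1-y)}.$$
Comparing leading coefficients gives
$$\int\widetilde R_n^2\,(1-y)w=\frac{T_n}{(1+T_n)^2A_n}\int R_n^2w.$$
Also $A_{n-1}\int R_n^2w=C_n\int R_{n-1}^2w$, by (2). Corollary 6(b), applied to $(1-y)w$, now yields
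$$\frac{C_n}{A_n}\cdot\frac{T_n/(1+T_n)^2}{T_{n-1}/(1+T_{n-1})^2}\le1.$$
The function $T/(1+T)^2$ decreases on $[1,\infty)$, so the second factor is at least $1$. Hence $C_n\le A_n$. Together with (ii), this shows that the first term of (8) is at least the second, which is (iii). Proposition 8 proves (b).

If $w$ is even in $x$, then $T_n=1$ for all the weights $(1-x^2)^mw$. So (a) follows from (b). ∎

## 5. Proof of Theorem 2

Let $w$ be the weight $(1-x)^\alpha(1+x)^\beta h(x)$, with $\alpha,\beta>-1$ and $h\in\mathcal H$. We verify (ii) and (iii) on the unit circle.

Put $x=-\cos\theta$ and $z=e^{i\theta}$, so that $y=(2+z+z^{-1})/4$. The weight lifts to a symmetric probability measure $\sigma$ on the circle. Let $\Phi_k$ be its monic orthogonal polynomials, and put $\Phi_k^*(z)=z^k\Phi_k(1/z)$ and $r_k=\Phi_k(0)$. Then $r_0=1$, and for $k\ge1$,
$$\Phi_k=z\Phi_{k-1}+r_k\Phi_{k-1}^*,\qquad -1<r_k<1.$$

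By Szegő's mapping theorem [Si, §13.1], $R_n$ is proportional to $z^{-n}(\Phi_{2n}+\Phi_{2n}^*)$. As a polynomial in $y$, the latter has leading coefficient $4^n(1+r_{2n})$. Moreover,
$$\Phi_{2n}(\pm1)=\prod_{j=1}^{2n}\big(1+(\pm1)^jr_j\big).$$
It follows that
$$T_n=\frac{1+r_{2n+1}}{1-r_{2n+1}},\qquad A_n(1+T_n)=\frac{1+r_{2n}}2. \tag{13}$$

**Proposition 10.** *If $\beta\ge\alpha$ and $\alpha+\beta+1\ge0$, then $0\le r_{k+2}\le r_k$ for all $k\ge0$.*

The proof is a comparison argument for a Freud-type equation, in the spirit of Lew and Quarles [LQ].

*Proof.* Each $r_k$ depends continuously on the moments, and $e^{cx}=\lim(1+cx/N)^N$. We may therefore assume that $c=0$, $\beta>\alpha$ and $\alpha+\beta+1>0$. Then
$$d\sigma\propto|1-z|^{2\lambda_+}|1+z|^{2\lambda_-}\prod_j|1-a_jz|^{2\lambda_j}\,d\theta,$$
where $\lambda_+=\beta+\frac12$, $\lambda_-=\alpha+\frac12$, and $t_j=2a_j/(1+a_j^2)$ with $0<a_j<1$. Put
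$$\Lambda=\lambda_++\lambda_-+\sum_j\lambda_j,\qquad \gamma_k=\lambda_++(-1)^k\lambda_->0.$$

**Step 1: the Freud equation.** Write $u\oplus v=(u+v)/(1+uv)$. On $(-1,1)$ this operation is associative and increasing in each argument, and $|u\oplus v|\le|u|+|v|$.

Let $f_k$ be the Schur iterates of $\sigma$. For $0<a<1$ put
$$u_k(a)=a\,\Phi_{k-1}(a)/\Phi^*_{k-1}(a),\qquad v_k(a)=-af_k(a).$$
Both lie in $[-a,a]$. The Szegő and Schur recursions read
$$u_1=a,\qquad u_{k+1}=a\,(r_k\oplus u_k),\qquad v_{k-1}=a\,(r_k\oplus v_k). \tag{14}$$
We claim that, for $k\ge1$,
$$(k+\Lambda)\,r_k=\gamma_k+\sum_j\lambda_j\,\big(u_k(a_j)\oplus r_k\oplus v_k(a_j)\big). \tag{15}$$

Both sides are real-analytic in $\lambda_\pm>-\frac12$, so in proving (15) we may assume $\lambda_\pm>1$. Let $\varphi$ be the orthonormal polynomial of degree $k-1$, and put $P=z^{2-k}\varphi^2$. On the circle, $P=z\varphi\overline{\varphi^*}$. Orthogonality gives
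$$\int P\,d\sigma=-r_k,\qquad \int zP'\,d\sigma=-kr_k.$$
For the second equality, use that $z\varphi'-(k-1)\varphi$ has degree at most $k-2$. Integration by parts now gives
$$kr_k=\sum_{(a,\lambda)}\lambda\int P\Big(\frac a{z-a}+1-\frac1{1-az}\Big)d\sigma, \tag{16}$$
where $(a,\lambda)$ runs over $(\pm1,\lambda_\pm)$ and the pairs $(a_j,\lambda_j)$.

Let $I=\int\frac z{z-a}|\varphi|^2d\sigma$ and $u=a\varphi(a)/\varphi^*(a)$. Since $\varphi^*\perp z,\dots,z^{k-1}$ and $\varphi\perp1,\dots,z^{k-2}$,
$$I=\varphi^*(a)\int\frac{z\,\overline{\varphi^*}}{z-a}\,d\sigma,\qquad I-1=a\varphi(a)\int\frac{\overline\varphi}{z-a}\,d\sigma.$$
The same orthogonality relations give
$$\int\frac{aP}{z-a}\,d\sigma=uI,\qquad \int\frac{P\,d\sigma}{1-az}=\int\frac{\varphi^*\overline\varphi}{z-a}\,d\sigma=\frac{I-1}u,$$
where the middle equality comes from the substitution $z\mapsto1/z$. So the integral in (16) equals
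$$uI+(1-I)/u-r_k.$$
The finitely many values of $a$ with $u=0$ are covered by continuity.

For $a=\pm1$ we have $u=a^k$, and the value is $a^k-r_k$.

For $0<a<1$ we use Khrushchev's formula [Kh]: the Schur function of $|\varphi|^2d\sigma$ is $(\varphi/\varphi^*)f_{k-1}$. It gives $I=1/(1+u_k\,(r_k\oplus v_k))$, so the value is $(u_k\oplus r_k\oplus v_k)-r_k$. This proves (15).

**Step 2: positivity.** Replace each $\lambda_j$ by $s\lambda_j$, with $0\le s\le1$, keeping $\lambda_\pm$ fixed. By (15), $r_k=O(1/k)$ uniformly in $s$. Then (14) gives $u_k,v_k\to0$ uniformly, and (15) gives
$$kr_k-\gamma_k\to0\quad\text{uniformly in }s. \tag{17}$$

Consider the set of $s$ for which all the $r_k$ are positive. It contains $0$, by (15). It is open, by (17) and the continuity of each $r_k$.

It is also closed. If all $r_k\ge0$, then $u_k\ge0$ by (14). Also $v_k\ge a^iv_{k+i}$ for every $i$, so $v_k\ge0$. Then (15) gives $r_k>0$.

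Hence all the $r_k$ are positive at $s=1$.

**Step 3: monotonicity.** By (17), $r_{k+2}/r_k\to1$. Suppose that $M=\sup_{k\ge1}r_{k+2}/r_k>1$. Then the supremum is attained, say at $k=p$.

If $u,v,u',v'\in[0,1)$ satisfy $u'\le Mu$ and $v'\le Mv$, then
$$u\oplus v\ge(u'/M)\oplus(v'/M)\ge(u'\oplus v')/M. \tag{18}$$
Since $u_3\le a=u_1$, induction with (14) and (18) gives $u_{k+2}\le Mu_k$.

By the convergence of the Schur algorithm, $v_k$ is the limit as $N\to\infty$ of the values obtained from (14) by setting $v_{k+N}=0$. Applying (18) to these truncations gives $v_{k+2}\le Mv_k$.

Now (15) and (18) give
$$(p+2+\Lambda)\,r_{p+2}\le M(p+\Lambda)\,r_p=(p+\Lambda)\,r_{p+2},$$
which is impossible. So $M\le1$. ∎

**Proof of Theorem 2.** *Sufficiency.* Let $\beta\ge\max(\alpha,0)$. In the variable $x$, the function in (H) is
$$-\alpha+c(1-x)+\beta\,\frac{1-x}{1+x}+\sum_j\lambda_jt_j\,\frac{1-x}{1+t_jx}.$$
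It is convex, and its value at $x=1$ is $-\alpha<1$. Corollary 6(a) gives (i). Proposition 10 and (13) give (ii) and (iii). The same holds with $(\alpha+m,\beta+m)$ in place of $(\alpha,\beta)$, so Proposition 8 applies.

*Necessity of $\beta\ge\alpha$.* If Turán's inequality holds, Lemma 9 gives $|R_n(1)|\ge1$. So $K_n=\sum_{k<n}q_k^2$ satisfies $K_n(1)\ge K_n(0)$. Since $h$ is bounded above and below by positive constants, the extremal property of Christoffel functions shows that $K_n$ is comparable to its Jacobi counterpart. Thus $K_n(0)\asymp n^{2\alpha+2}$ and $K_n(1)\asymp n^{2\beta+2}$, which forces $\beta\ge\alpha$.

*Failure for $\beta<0$.* Suppose that Turán's inequality holds for $y^\alpha(1-y)^\beta e^{-sy}$ for all $s>0$. By (4) and (5), the function
$$(\alpha+1)\frac{\int_0^1y^\alpha(1-y)^\beta e^{-sy}dy}{\int_0^1y^{\alpha+1}(1-y)^\beta e^{-sy}dy}-s-\beta$$
is convex on $(0,\infty)$. By Watson's lemma it equals $\beta(\alpha+2)/s+O(s^{-2})$ as $s\to\infty$. A convex function tending to $0$ at infinity is nonnegative, so $\beta\ge0$. ∎

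Proposition 10 also extends Gasper's linearization theorem [G1], which is the case $h=1$ of the following.

**Corollary 11.** *Let $\beta\ge\alpha>-1$, $\alpha+\beta\ge-1$ and $h\in\mathcal H$. Normalize the orthogonal polynomials for $(1-x)^\alpha(1+x)^\beta h(x)$ to equal $1$ at $x=-1$. Then the product of any two of them is a linear combination of these polynomials with nonnegative coefficients.*

*Proof.* The Delsarte–Genin polynomials
$$p_k=\frac{z^{-k/2}(\Phi_k+\Phi_k^*)}{2\Phi_k(1)},$$
in the variable $\cos(\theta/2)$, satisfy (1) with $b_k=(1-r_k)/2$. This follows from the Szegő recursion. Szwarc [S3] proved that a system (1) has nonnegative linearization if $b_k\le\frac12$ and both $b_{2k}$ and $b_{2k+1}$ are nondecreasing. Proposition 10 supplies these conditions, and the polynomials in the statement are the $p_{2n}$. ∎

## 6. Proof of Theorem 4

Here $A_n=(1-b_n)/2\ge C_n=b_n/2$ and $d_n=2e_n$. Necessity follows from $\Delta_n'(0)=d_n-d_{n-1}$.

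Suppose that $d_n$ is nondecreasing. From $A_n+C_n=\frac12$ we get
$$c_n=\frac{d_{n-1}(d_n-2)}{2(d_n+d_{n-1})}\qquad(n\ge1).$$
Since $d_0=2$, this expression is nondecreasing in both $d_{n-1}$ and $d_n$. So $c_n$ is nondecreasing too.

Fix $n\ge1$. By symmetry we may take $0<y\le\frac12$. By (2),
$$A_n\Delta_n=A_nR_n^2+C_nR_{n-1}^2-(\tfrac12-y)R_nR_{n-1}.$$
Since $R_n$ and $R_{n-1}$ have no common zero, this is positive when $y>(\sqrt{A_n}-\sqrt{C_n})^2$.

In the remaining case put $\rho=\sqrt{c_n/(1+c_n)}$. We have $c_n/d_{n-1}=C_n\le A_n\le(1+c_n)/d_{n-1}$, and therefore
$$y\,d_{n-1}\le\big(\sqrt{1+c_n}-\sqrt{c_n}\big)^2=\frac{1-\rho}{1+\rho}.$$
For $1\le k\le n$ and $1\le \xi\le1+\rho$, define
$$\psi_k(\xi)=\frac1{1+c_k}\Big(1+\frac{c_k\xi}{1-yd_{k-1}\xi}\Big).$$
The denominator $1-yd_{k-1}\xi$ is at least $\rho$. The function $\psi_k(\xi)$ exceeds $1$, is strictly increasing in $\xi$, and is nondecreasing in $k$. Moreover,
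$$\psi_n(1+\rho)\le1-\rho^2+\rho(1+\rho)=1+\rho.$$
So the sequence $\xi_0=1$, $\xi_k=\psi_k(\xi_{k-1})$ satisfies
$$\xi_0<\xi_1<\dots<\xi_n\le1+\rho.$$

By (2) and induction, $R_{k+1}=(1-yd_k\xi_k)R_k$ for $k\le n$. Hence $R_0,\dots,R_n$ are positive at $y$, and
$$\Delta_n=y\,R_nR_{n-1}\,(d_n\xi_n-d_{n-1}\xi_{n-1})>0.\qquad∎$$

**Log-concavity does not suffice in Theorem 1.** The even log-concave weights $\exp(-(2x)^{2N})$ tend to the indicator of $[-\frac12,\frac12]$. For this limit, $b_1=\frac1{12}$ and $b_2=\frac4{55}$, so
$$e_2=\frac{219}{187}<\frac{221}{187}=e_1.$$
Turán's inequality therefore fails for large $N$.

On the other hand, (H) is not necessary for an individual weight. It fails for $(1-x^2)^\alpha$ with $-1<\alpha<0$, where Turán's inequality is classical.
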